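\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfr}{\mathbf r_{0T}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Optimal large deviations bounds in averaging]{Optimal Large Deviations Bounds at All Scales\\ in Fully Coupled Averaging}
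\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems $\dot X=\ve B(X,Y)$, $\dot Y=b(X,Y)$ whose fast motion is hyperbolic for each frozen value of the slow variable. Kifer's large deviations theorem gives, up to a factor $e^{o(1/\ve)}$, upper and lower bounds for the volume of initial conditions whose slow paths are prescribed to a fixed accuracy. We prove both bounds with accuracy $C\sqrt\ve$ and with no error in the exponent, uniformly over all curves and all levels of the action, provided the second derivatives of $b$ are H\"older continuous. Under Kifer's hypothesis $b\in C^2$ the same holds with accuracy $\sqrt\ve\exp(C\sqrt{\log(1/\ve)})$. The first accuracy is optimal, and the second is optimal up to an iterated logarithm in the exponent. No mixing or nondegeneracy condition is needed. In the first case we deduce moderate deviations for the whole slow path at every intermediate scale.
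\end{abstract}
\maketitle

\section{Introduction}\label{s1}

When some coordinates of a system change much more slowly than the others, one hopes to replace the fast coordinates by their statistics. This works for most initial conditions, but the exceptional ones govern the slow coordinates over long times. We determine how rare they are when the fast motion is chaotic and each motion influences the other.

Consider the equations
\begin{equation}\label{sys}
\frac{dX^\ve}{dt}=\ve B(X^\ve,Y^\ve),\qquad \frac{dY^\ve}{dt}=b(X^\ve,Y^\ve),\qquad X^\ve(0)=x,\ Y^\ve(0)=y
\end{equation}
on $\bbR^d\times\bfM$, where $\bfM$ is a compact manifold with normalized volume $m$. Let $\Phi^t_\ve$ be their flow, let $F^t_x$ be the flow of $b(x,\cdot)$, and put $Z^\ve_{x,y}(t)=X^\ve(t/\ve)$. We assume that each $F_x^t$ has a hyperbolic attractor. Averaging $B(x,\cdot)$ against its Sinai--Ruelle--Bowen (SRB) measure gives a vector field $\bar B$, whose integral curve $\bar Z_x$ approximates $Z^\ve_{x,y}$ for most $y$.

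Large deviations from the averaged motion were studied by Freidlin \cite{Fr} for Markov fast motions. For a hyperbolic fast motion that does not depend on the slow one, Kifer obtained large deviations in \cite{K1} and moderate deviations in \cite{K2}. For the fully coupled system \eqref{sys} he proved an exponential upper bound in \cite{K3}. The main theorem of his memoir \cite[Theorem 1.2.3]{K4} then identified an action functional $S_{0T}$, with level sets $\Psi^a_{0T}(x)$, such that in the uniform metric $\bfr$
\begin{equation}\label{kifer}
\begin{split}
m\{y:\bfr(Z^\ve_{x,y},\gam)<\del\}&\ge e^{-(S_{0T}(\gam)+\la)/\ve},\\
m\{y:\bfr(Z^\ve_{x,y},\Psi^a_{0T}(x))\ge\del\}&\le e^{-(a-\la)/\ve}.
\end{split}
\end{equation}
Here $\gam$ and $a,\del,\la>0$ are fixed first, and $\ve$ lies below an unspecified threshold depending on them. So \eqref{kifer} says nothing about deviations that shrink with $\ve$. Moderate deviations of size $\ve^{1-\vartheta}$, $\frac12<\vartheta<1$, are left as an open problem in \cite[Section 1.1]{K4}.

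Finer results are known in several cases. Dolgopyat \cite{Do} obtained Gaussian limits on the scale $\sqrt\ve$. Bakhtin \cite{Ba} found Cram\'er asymptotics at a single moment of time, for very smooth hyperbolic diffeomorphisms. The closest work is that of De Simoi and Liverani \cite{DL}. They treat $C^4$ families of expanding circle maps under a noncohomology condition, and they prove large and moderate deviations bounds for paths at finite $\ve$. They do not aim at optimal errors, or at matching bounds in all regimes.

We prove that in \eqref{kifer} one may take
\[
\del=C\sqrt\ve\qquad\text{and}\qquad\la=0
\]
for all $\gam$ and $a$ at once, at the price of a constant factor in the lower bound. This needs H\"older second derivatives of $b$. If $b$ is only $C^2$, as in \cite{K4}, then $C$ must be replaced by a factor growing more slowly than any power of $1/\ve$, which we determine almost exactly. Thus one pair of inequalities, with one functional, covers all deviations from order $\sqrt\ve$ to order one. For Brownian motion such inequalities follow from the Cameron--Martin formula and Borell's isoperimetric inequality \cite{Bor}. Neither tool is available here.

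In Section \ref{s3} we compare the volume with the law of a symbolic chain. The proof then has two stages. First, an event of expected size $e^{-h}$ is estimated with an error $O(1+\sqrt h)$ in the exponent. The hardest case is the lower bound for curves whose velocity is extreme, since the tilted fast motion may then mix arbitrarily slowly. It is handled by Lemma \ref{conf}. Second, the error is removed, because moving a curve by $O(\sqrt\ve)$ can lower $\sqrt{S_{0T}/\ve}$ by any given constant, or down to zero (Lemma \ref{filip}).

\section{Main results}\label{s2}

Let $\bfM$ be a compact smooth Riemannian manifold and $\cX\subset\bbR^d$ a bounded open set. A basic hyperbolic attractor of a flow is a compact transitive attractor with dense periodic orbits and an invariant splitting $\Gamma^s\oplus\Gamma^0\oplus\Gamma^u$ into a uniformly contracted bundle, the line of the flow, and a uniformly expanded bundle. Our hypotheses are those of \cite{K4}.

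\begin{assumption}\label{ass}
In a neighborhood of $\bar\cX\times\bfM$ the field $B$ is $C^1$ and the field $b$ is $C^2$. Each flow $F_x^t$, $x\in\bar\cX$, has a basic hyperbolic attractor $\Lambda_x$. For some open $\cW\subset\bfM$ and $T_0>0$, and for all such $x$,
\begin{equation}\label{trap}
F^t_x\bar\cW\subset\cW\quad(t\ge T_0),\qquad \bigcap_{t>0}F^t_x\cW=\Lambda_x\subset\cW .
\end{equation}
\end{assumption}

We speak of the \emph{smooth case} if, in addition, the second derivatives of $b$ are H\"older continuous. Put
\[
\kappa=1\ \text{ in the smooth case},\qquad \kappa=\sqrt{\log(1/\ve)}\ \text{ otherwise}.
\]
By structural stability the assumption persists near $\bar\cX$. Fix a compact neighborhood $\cX'$ of $\bar\cX$ near which it holds.

Let $\varphi^u_x=-\frac d{dt}\big|_{t=0}|\det DF^t_x|_{\Gamma^u_x}|$. For an $F_x$-invariant probability $\nu$ on $\Lambda_x$, let $I_x(\nu)=-\int\varphi^u_xd\nu-h_\nu(F^1_x)$, where $h_\nu$ is the entropy. Set
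\begin{gather*}
L(x,\al)=\inf\Big\{I_x(\nu):\int B(x,\cdot)\,d\nu=\al\Big\},\\
H(x,\be)=\sup_\al\big(\langle\be,\al\rangle-L(x,\al)\big).
\end{gather*}
The convex functions $L(x,\cdot)$ and $H(x,\cdot)$ are Legendre transforms of each other. The function $L$ is nonnegative, is uniformly bounded where it is finite, and vanishes exactly at $\al=\bar B(x)$ (see \cite[Section 1.2]{K4}). For a curve $\gam:[0,T]\to\cX'$ let
\[
S_{0T}(\gam)=\int_0^TL(\gam_t,\dot\gam_t)\,dt
\]
if $\gam$ is absolutely continuous, and $S_{0T}(\gam)=\infty$ otherwise. Put $\Psi^a_{0T}(x)=\{\gam:\gam_0=x,\ S_{0T}(\gam)\le a\}$. Let $\cX_T$ be the set of $x$ for which $\bar Z_x$ and all $Z^\ve_{x,y}$, $y\in\cW$, stay in $\cX$ up to time $T$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $T>0$. There are $C,\ve_0,\del_0>0$ with the following property, where $A=e^{C\kappa}$. Let $\ve\le\ve_0$, $x\in\cX_T$ and $A\sqrt\ve\le\del\le\del_0$. Then for every curve $\gam$ in $\bar\cX$ with $\gam_0=x$,
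\begin{equation}\label{lower}
m\{y\in\cW:\bfr(Z^\ve_{x,y},\gam)<\del\}\ge\frac{m(\cW)}2\exp\Big\{-\frac1\ve\Big(\sqrt{S_{0T}(\gam)}-\frac\del A\Big)_+^2\Big\},
\end{equation}
and for every $a\ge0$,
\begin{equation}\label{upper}
m\{y\in\cW:\bfr(Z^\ve_{x,y},\Psi^a_{0T}(x))\ge\del\}\le\exp\Big\{-\frac1\ve\Big(\sqrt a+\frac\del A\Big)^2\Big\}.
\end{equation}
In the smooth case $A$ does not depend on $\ve$.
\end{theorem}

Fixing $\del$ gives \eqref{kifer}. Taking $a=0$ in the smooth case shows that the unspecified rate $c(\del)$ in the exponential averaging estimate of \cite{K3,K4} can be taken equal to $c\del^2$. Taking $\del=A\sqrt\ve$ gives the following bounds.

\begin{corollary}
Let $\Gamma$ be any Borel set of paths, possibly depending on $\ve$. Among curves starting at $x$, let $\Gamma^+$ consist of those within $A\sqrt\ve$ of $\Gamma$, and let $\Gamma^-$ consist of those in $\bar\cX$ whose $A\sqrt\ve$-neighborhood lies in $\Gamma$. Then
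\[
\tfrac12m(\cW)\,e^{-\inf_{\Gamma^-}S_{0T}/\ve}\le m\{y\in\cW:Z^\ve_{x,y}\in\Gamma\}\le e^{-\inf_{\Gamma^+}S_{0T}/\ve}.
\]
\end{corollary}

Let $\varsigma(x)$ be the nonnegative square root of the covariance matrix $\partial^2_\be H(x,0)$, which may be degenerate. Define
\[
\hat S_{0T}(v)=\inf\Big\{\frac12\int_0^T|u_t|^2dt:\ \dot v=D\bar B(\bar Z_x)v+\varsigma(\bar Z_x)u,\ v_0=0\Big\}
\]
and $\hat\Psi^a=\{\hat S_{0T}\le a\}$. The next result settles the moderate deviations problem of \cite{K4} in the smooth case.

\begin{theorem}\label{mdp}
In the smooth case let $x\in\cX_T$, $\la_\ve\to0$ and $\la_\ve/\sqrt\ve\to\infty$. Put $V^\ve_y=(Z^\ve_{x,y}-\bar Z_x)/\la_\ve$. Then for every path $v$, every $a\ge0$ and every $\del>0$,
\begin{align*}
\liminf_{\ve\to0}\ve\la_\ve^{-2}\log m\{y\in\cW:\bfr(V^\ve_y,v)<\del\}&\ge-\hat S_{0T}(v),\\
\limsup_{\ve\to0}\ve\la_\ve^{-2}\log m\{y\in\cW:\bfr(V^\ve_y,\hat\Psi^a)\ge\del\}&\le-a .
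\end{align*}
\end{theorem}

Call radii $\del_\ve$ \emph{admissible} at $x\in\cX_T$ if there is $c>0$ such that
\[
m\{y\in\cW:\bfr(Z^\ve_{x,y},\gam)<\del_\ve\}\ge c\,e^{-S_{0T}(\gam)/\ve}
\]
for all small $\ve$ and all curves $\gam$ in $\cX$ starting at $x$.

\begin{theorem}\label{sharp}
(i) In the smooth case, unless $\varsigma$ vanishes identically along $\bar Z_x$, admissible radii satisfy $\liminf\del_\ve/\sqrt\ve>0$.

(ii) There are a system satisfying Assumption \ref{ass}, a time $T$ and a point $x\in\cX_T$ for which admissible radii satisfy, with some $c>0$ and for all small $\ve$,
\[
\del_\ve\ge\sqrt\ve\,\exp\Big(c\,\frac{\sqrt{\log(1/\ve)}}{\log\log(1/\ve)}\Big).
\]
\end{theorem}

Finally, consider the difference equations
\begin{equation}\label{disc}
X(n+1)=X(n)+\ve B(X(n),Y(n)),\qquad Y(n+1)=F_{X(n)}Y(n),
\end{equation}
with $B\in C^1$ and $(x,y)\mapsto F_xy$ of class $C^2$. The slow path is interpolated linearly, $\varphi^u_x=-\log|\det DF_x|_{\Gamma^u_x}|$, and the smooth case refers to $F$ in place of $b$.

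\begin{theorem}\label{maps}
Theorems \ref{main} and \ref{mdp} hold for \eqref{disc} if the $F_x$ are diffeomorphisms with basic hyperbolic attractors satisfying \eqref{trap}, or expanding maps of a connected $\bfM=\cW$.
\end{theorem}

\begin{remark}
Allowing curves in $\cX'$ is only a convenience: by \eqref{w1} below, a curve of finite action starting in $\cX_T$ cannot leave $\bar\cX$. Outside the smooth case we do not use Lipschitz continuity of $\bar B$, and uniqueness of $\bar Z_x$ follows from Lemma \ref{lip}. We do not close the gap of $\log\log(1/\ve)$ between Theorems \ref{main} and \ref{sharp}(ii).
\end{remark}

\section{Dynamics of $\Phi^t_\ve$}\label{s3}

From now on $C,c>0$ and $\theta\in(0,1)$ depend only on the system and on $T$, while $A,A_1,A_2$ are quantities of the form $e^{C\kappa}$. The values of $C,c,\theta,A$ may change from line to line. Gronwall's inequality will only be used with Lipschitz constants at most $C\kappa$. We take $\ve$ small and write $\ell=\ve^{-1/2}$. The norm $\|\cdot\|_H$ is a H\"older norm, whose exponent we lower when necessary.

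Besides structural stability and the shadowing lemma (see \cite{FH}), we use two groups of classical facts.

(a) \emph{Coding} \cite{Bo1,BR,FH}. For a basic attractor $\Lambda$ of a $C^2$ flow $F$ there are a transitive subshift of finite type $(\Sigma,\sigma)$ and H\"older maps $\pi:\Sigma\to\Lambda$ and $r>0$ with $F^{r(\om)}\pi\om=\pi\sigma\om$. The induced map of the suspension is onto $\Lambda$. It is a measurable isomorphism between the suspended Gibbs measure of $\int_0^{r}\varphi^u(F^s\pi\om)ds$ and the SRB measure. The pressure of $\varphi^u$ is zero. A Bowen ball of small radius and length $t$ about $y\in\Lambda$ has SRB measure at most $C\exp\int_0^t\varphi^u(F^sy)ds$.

(b) \emph{Gibbs measures} \cite{Bo2,PP}. Let $\Sigma$ be mixing. Every H\"older function is cohomologous to a H\"older function of the past $(\dots,\om_{-1},\om_0)$, by a bounded linear construction (Sinai's lemma). A H\"older potential $\phi$ of zero pressure can be written as
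\begin{equation}\label{norm}
\phi=\log g+\chi\circ\sigma-\chi,\qquad\|\chi\|_\infty\le C(1+\|\phi\|_H),
\end{equation}
where $g=g(\om_1|\dots\om_{-1}\om_0)$ is a transition probability and $\log g$ is H\"older. The Gibbs measure $\mu$ is the stationary law of this chain. Its Markov operator satisfies $\|\cP^n\psi-\mu(\psi)\|_\infty\le C\theta^n\|\psi\|_H$. The pressure, $\chi$ and $\mu$ depend analytically on the potential, and all estimates are uniform on bounded sets of potentials.

Choose $T_1\ge2$ so that in any time $t\ge T_1$ all the flows $F_x$ expand $\Gamma^u_x$ and contract $\Gamma^s_x$ at least $20$ times. Replacing $\sigma$ by a high power, restricted to one cyclic class, makes $\Sigma$ mixing and $r>T_1$. A coding passes to nearby flows by structural stability. By compactness, all the $F_x$ therefore have mixing codings with $T_1\le r\le T_2$ for a single $T_2$.

\subsection*{Boxes and discs}
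Fix a small $\rho$, and then $\eta\ll\rho$. For $p=(x_p,y_p)$ with $y_p\in\Lambda_{x_p}$, use coordinates $v=(u,s)$ on the local section $\exp_{y_p}(\Gamma^u\oplus\Gamma^s)$, with norm $\max(|u|,|s|)$. Define the box
\[
\Pi_p=\{(X,v):|X-x_p|\le\eta,\ |v|\le\rho\}.
\]
A \emph{link} from $p$ to $p'$ is a time $t\in[T_1,3T_2]$ with $|x_p-x_{p'}|+\operatorname{dist}(F^t_{x_p}y_p,y_{p'})\le\eta$. The orbit of $(X,v)\in\Pi_p$ then meets the section of $p'$ at a time $r^\ve(X,v)\ge1$ close to $t$, at a point
\[
X'=X+\ve f^\ve(X,v),\qquad v'=G^\ve(X,v).
\]
The functions $f^\ve,r^\ve,G^\ve$ are bounded in $C^1$. They differ from their values at $\ve=0$ by $O(\ve)$, in the case of $G^\ve$ even in $C^1$. The map $G^0$ is as smooth as $b$. By the choice of $\rho$ and $\eta$, we have $|G^\ve(X,0)|\le\rho/10$, and $D_vG^\ve$ is within $1/100$ of a block diagonal map that expands $u$ and contracts $s$ at least $10$ times.

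An \emph{unstable disc} in $\Pi_p$ is a $C^1$ graph $u\mapsto(X(u),u,s(u))$, $|u|\le\rho$, with $\|Ds\|\le1$ and $\|DX\|\le C_0\ve$, where $C_0$ is a large constant. An orbit \emph{follows} a chain of links if its successive crossings lie in the corresponding boxes. For a disc $D$ and a chain $w$ of $n$ links, let $D(w)$ be the set of points of $D$ that follow $w$. In all our chains the slow coordinate will stay within $\eta/2$ of the points $x_p$. The graph transform then maps $D(w)$ diffeomorphically onto an unstable disc $D_w$ in the last box. For two points of $D(w)$, the $i$th crossings satisfy
\[
|v_i-\tilde v_i|+\ve^{-1}|X_i-\tilde X_i|\le C\theta^{n-i}.
\]
Hence their crossing times differ by $O(1)$, and their slow paths by $O(\ve)$.

Take $\eta'\ll\eta$ and a finite $\eta'/4$-dense subset of $\cX'$. The ball $U$ of radius $\eta'$ about one of its points $z$ is called a \emph{patch}. Recode the shift $\Sigma$ of $F_z$ by long central words, so that $\pi$ and $r$ vary by much less than $\eta$ on each symbol. To each symbol attach the box at $(z,\pi\om)$, for some $\om$ having that symbol at time zero. Admissible words then become chains.

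For $x\in U$ and $\om\in\Sigma$, exactly one orbit of $F_x$ follows $\om$. Let $v_x(\om)$ be its crossing number zero, and let $f_x(\om)$ and $r_x(\om)$ be the values of $f^0$ and $r^0$ there. Let $e^{-\phi_x(\om)}$ be the Jacobian of $u\mapsto u'$ along its unstable space in the section.

\begin{lemma}\label{frozen}
(i) The functions $f_x,r_x,\phi_x$ are bounded in $\|\cdot\|_H$. They are $C^1$ in $x$, with bounded derivatives, in the supremum norm. In the smooth case the same holds for $\phi_x$ in $\|\cdot\|_H$.

(ii) Let a point of $D(\om_0\dots\om_n)$ have slow coordinates $X_i\in U$ at its crossing times $t_i$. Let $J_i$ be the Jacobian of $u_i\mapsto u_{i+1}$ along the image of $D$. Then
\begin{multline*}
|\ve^{-1}(X_{i+1}-X_i)-f_{X_i}(\sigma^i\om)|+|t_{i+1}-t_i-r_{X_i}(\sigma^i\om)|\\
+|\log J_i+\phi_{X_i}(\sigma^i\om)|\le C(\ve+\theta^i+\theta^{n-i}).
\end{multline*}
\end{lemma}

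\begin{proof}
Suppose that two sequences in the boxes of a chain both satisfy $v_{i+1}=G^0(X_i,v_i)$ up to errors at most $e$. Estimate the $u$-component from the next step and the $s$-component from the previous one. Their distances then obey $d_i\le\frac14\max(d_{i-1},d_{i+1})+3e$, so
\begin{equation}\label{shad}
d_i\le4e+2\rho\,4^{-\min(i,n-i)}.
\end{equation}
The slopes $Ds$ evolve by a map that is a contraction in the slope and is Lipschitz in $(X,v)$. So, if this recursion also holds up to $O(e)$, the slopes and the Jacobians differ by $O(e+\theta^i+\theta^{n-i})$.

Taking $e=0$ gives H\"older continuity in $\om$, and taking $e=C|x-x'|$ gives Lipschitz continuity in $x$. The $x$-derivatives of the points and slopes are the bounded solutions of the linearized recursions. These are hyperbolic, with coefficients that are continuous in $(x,\om)$, and H\"older in the smooth case. The solutions are given by geometrically convergent series and inherit this regularity, which proves (i).

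For (ii), compare the true points and slopes with the frozen ones at $(X_i,\sigma^i\om)$. Since $|X_{i+1}-X_i|\le C\ve$, both satisfy the recursions with $e=C\ve$.
\end{proof}

For a $\sigma$-invariant probability $\nu$ put $\cI_x(\nu)=-\nu(\phi_x)-h_\nu(\sigma)$.

\begin{lemma}\label{code}
If $\eta'$ is small enough, the following hold.

(i) There is $T_3$ with this property. If an orbit starts with $y\in\cW$, and at a time $t\ge T_3$ its slow coordinate is within $\eta'/2$ of $z$, then from some moment in $[t,t+T_2+1]$ it follows an admissible word for as long as $X^\ve\in U$. Its crossings have $|v_i|\ll\eta$.

(ii) Given $C_1$, an orbit follows only boundedly many admissible words that begin within time $C_1$ of one given moment and end within time $C_1$ of another.

(iii) For $x\in U$ the potential $\phi_x+\langle\be,f_x\rangle-H(x,\be)r_x$ has zero pressure, and
\begin{equation}\label{Lsym}
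L(x,\al)=\min\{\cI_x(\nu)/\nu(r_x):\ \nu(f_x)=\al\,\nu(r_x)\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{trap} and compactness, $F^t_x\bar\cW$ approaches $\Lambda_x$ uniformly in $x$. Comparing $\Phi_\ve$ with frozen flows on bounded time intervals shows that $Y^\ve(t)$ is as close to $\Lambda_{X^\ve(t)}$ as we wish for $t\ge T_3$. While $X^\ve\in U$, the fast path is thus a pseudo-orbit of $F_z$ near $\Lambda_z$, arbitrarily accurate if $\eta'$ is small. Shadow it by an orbit in $\Lambda_z$ and take a code of that orbit.

(ii) Split the words into boundedly many groups, in each of which the starting times, and also the ending times, differ by at most $\rho$. No word in a group is a proper prefix of another. The $F_z$-orbits coded by two words of a group stay $C\rho$-close after a time change, with $C$ independent of $\rho$. Apply \eqref{shad} with $e=0$, in boxes enlarged by this constant factor. It shows that their time lag stays $O(\rho)$.

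Hence the sets $\{F^s_z\pi\om:\om\in[w],\ 0\le s\le\rho\}$, for $w$ in the group, lie in one Bowen ball of radius $O(\rho)$. By (a) they are disjoint up to SRB-null sets. By the Gibbs property, each has measure at least $c$ times the bound in (a) for that ball. So their number is bounded.

(iii) The frozen orbits map the suspension with roof $r_x$ into $\Lambda_x$, by \eqref{trap}. The arguments for (i) and (ii), with $\ve=0$, show that this map is onto and boundedly finite-to-one. So invariant measures lift, and entropy is preserved. The function $f_x$ is the integral of $B(x,\cdot)$ between crossings. Projecting along the flow shows that $\phi_x$ is cohomologous to the corresponding integral of $\varphi^u_x$. Abramov's formula and the variational principle give both claims.
\end{proof}

In particular, $\phi_x$ has zero pressure. Let $g_x,\chi_x,\mu_x,\cP_x$ be given by (b). Then $\bar B(x)=\mu_x(f_x)/\mu_x(r_x)$, and
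\begin{equation}\label{glip}
\|\chi_x-\chi_{x'}\|_\infty+\|\log g_x-\log g_{x'}\|_\infty\le A(|x-x'|+\ve).
\end{equation}
In the smooth case this follows from Lemma \ref{frozen}(i). In general, $\chi_x$ is built from the series in Sinai's lemma and the logarithm of the limit of iterates of a transfer operator. Both converge geometrically. Truncating both after $C\log(1/\ve)$ steps gives \eqref{glip} with $C\log^2(1/\ve)$ in place of $A$.

\subsection*{The symbolic chain}
Fix $\Delta=T/k_0$, with $k_0$ an integer so large that the slow coordinate moves by less than $\eta'/4$ in $N=\lceil2\Delta/\ve\rceil$ links. Let $D$ be an unstable disc in the box of a symbol $w_0$, with slow coordinate within $\eta'/2$ of $z$. For each word $w=w_0\dots w_n$, $n\le N$, choose a point of $D(w)$. Let $X(w)$ and $t(w)$ be its slow coordinate and time at the last crossing. Attach a fixed past to $w_0$, and define a probability $P=P_D$ on words of $N$ links by
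\[
P(w_{n+1}|w_0\dots w_n)=g_{X(w_0\dots w_n)}(w_{n+1}|\dots w_0\dots w_n).
\]
Sum Lemma \ref{frozen}(ii) over $i$ and use \eqref{norm}, \eqref{glip} and $N\ve\le C$. This gives, in the $u$-coordinates,
\begin{equation}\label{vol}
e^{-A}\le P[w]\cdot\operatorname{Jac}\big(D(w)\to D_w\big)\le e^{A}.
\end{equation}

For a word of $N$ links, let $Z(s)$, $s\le2\Delta$, be the slow path of the chosen point, and let $X_n,t_n$ be its crossing data. These are random variables under $P$. The \emph{stopped word} is the shortest prefix $w$ with $\ve t(w)\ge\Delta$. It determines $Z$ on $[0,\Delta]$ up to $O(\ve)$.

Write $f_\xi[w_k\dots w_n]$ and $r_\xi[w_k\dots w_n]$ for the ergodic sums of $n-k$ terms along a fixed sequence beginning with $w_k\dots w_n$. Another choice of the sequence changes them by $O(1)$. For $\xi\in U$ and $n-k\le C\ell$, Lemma \ref{frozen} gives
\begin{multline}\label{block}
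|\ve^{-1}(X_n-X_k)-f_\xi[w_k\dots w_n]|+|t_n-t_k-r_\xi[w_k\dots w_n]|\\
\le C+C\ell|X_k-\xi|.
\end{multline}

\subsection*{Initial conditions}
Fix $x$ and a section. For $t\le T_3+T_2+1$, the map $y\mapsto Y^\ve(t)$ is a diffeomorphism $C^1$-close to $F_x^t$. So exactly one $y=y(t,u,s)$ arrives at the point $(u,s)$ of the section at time $t$. By transversality, the Jacobian of $(t,u,s)\mapsto y$ is bounded above and below. For fixed $(t,s)$ the arrival points form an unstable disc, if $C_0$ is large. For $0\le t\le\rho$ the map is injective and takes values in $\cW$. Fubini's theorem therefore transfers estimates on discs to $m$.

\section{Large deviations: preliminaries}\label{s4}

The three lemmas of this section concern finite probability spaces. We write $\cH(Q|P)$ for relative entropy, and $C_d$ for constants depending only on $d$. The first lemma is a standard R\'enyi divergence estimate (cf.\ \cite{BuS}).

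\begin{lemma}\label{renyi}
Let $P,P'$ be laws of sequences of $N$ steps whose one-step conditional probabilities satisfy $|\log(p/p')|\le\la$. Then for every event $E$ of positive probability,
\[
\big|\sqrt{-\log P(E)}-\sqrt{-\log P'(E)}\big|\le\la\sqrt{N/2}.
\]
\end{lemma}

\begin{proof}
Hoeffding's lemma gives $\log\sum p\,(p/p')^q\le q\cH(p|p')+q^2\la^2/2$ for real $q$. The case $q=-1$ yields $\cH(p|p')\le\la^2/2$. So the $P$-mean of $(dP/dP')^q$ is at most $e^{q(q+1)\la_1^2}$ for $q>0$, where $\la_1=\la\sqrt{N/2}$. By H\"older's inequality, $P(E)\le P'(E)^{q/(q+1)}e^{q\la_1^2}$. If $h=-\log P'(E)>\la_1^2$, take $q+1=\sqrt h/\la_1$ to get $-\log P(E)\ge(\sqrt h-\la_1)^2$. The hypothesis is symmetric in $P$ and $P'$.
\end{proof}

The next lemma is the key to the lower bound. It assumes nothing about the densities $dQ_j/dP_j$ or about nondegeneracy of the covariances. The rounding in its first step is the floating variable method of B\'ar\'any and Grinberg \cite{BG}.

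\begin{lemma}\label{conf}
For $1\le j\le n$, let $Q_j\ll P_j$ be probabilities on a finite set, and let $Y_j$ be an $\bbR^d$-valued function on it with $|Y_j|\le1$. Put $m_j=Q_j(Y_j)$, $V=\sum Q_j(|Y_j-m_j|^2)$, $h=\sum\cH(Q_j|P_j)$ and $P=\bigotimes P_j$. Then
\[
P\Big\{\max_k\Big|\sum_{j\le k}(Y_j-m_j)\Big|\le C_d\Big\}\ge e^{-h-C_d(1+V)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Drop the bound $|Y_j|\le1$, and suppose instead that the values of each $Y_j$ on the support of $Q_j$ form a set of diameter at most $\la$. Let $M=M(d)$ be such that any set of this diameter splits into at most $M$ cells of diameter at most $\la/4$. We claim that some $Q'\ll\bigotimes Q_j$ satisfies
\begin{equation}\label{step1}
\cH(Q'|P)\le h+3n\log M,\qquad\max_k\Big|\sum_{j\le k}(Y_j-m_j)\Big|\le(2d+1)\la\quad Q'\text{-a.s.}
\end{equation}
We use induction on $n$. The case $n=1$ is trivial.

Condition $Q_j$ on the cells. Let $q_{ji}>0$ be their weights, and let $m_{ji}$ and $h_{ji}$ be the conditional means and the conditional entropies relative to $P_j$. Then $\sum_iq_{ji}h_{ji}\le\cH(Q_j|P_j)+\log M$. We select one cell $i_j$ for each $j$ so that
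\begin{equation}\label{round}
\max_k\Big|\sum_{j\le k}(m_{ji_j}-m_j)\Big|\le d\la,\qquad\sum_jh_{ji_j}\le h+n\log M.
\end{equation}
At stage $k$ we keep probability vectors $p_1,\dots,p_k$ such that
\[
\sum_{j\le k}\sum_ip_{ji}(m_{ji}-m_j)=0
\]
and at most $d$ of them are not point masses. Adjoin $p_{k+1}=q_{k+1}$. If $d+1$ vectors are now not point masses, choose for each a transfer of mass between two points of its support. Some nontrivial linear combination of these transfers preserves the $d$ displayed equations. Move along it, in a direction that does not increase $\sum p_{ji}h_{ji}$, until a weight vanishes. Repeat until stage $k+1$ is reached. Point masses never change. After stage $n$, replace each remaining vector by the point of its support with the least $h_{ji}$. The final choice differs from that of stage $k$ in at most $d$ of the first $k$ indices, which proves \eqref{round}.

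Now take the laws conditioned on the selected cells, and merge consecutive indices in pairs. This gives $\lceil n/2\rceil\le2n/3$ variables with diameters at most $\la/2$, to which we apply the induction hypothesis. The resulting entropy is at most $h+n\log M+2n\log M$. The partial sums are at most $d\la+(2d+1)\la/2+\la/4$, the last term accounting for odd $k$. This proves \eqref{step1}.

\emph{Step 2.} Suppose that $|Y_j|\le1$ and $V\le2$. Put $Q=\bigotimes Q_j$, $S_k=\sum_{j\le k}(Y_j-m_j)$ and $E=\{\max_k|S_k|\le13\}$. We claim that some $Q'$ carried by $E$ has $Q'(S_n)=0$ and $\cH(Q'|P)\le h+\log2$.

By the minimax theorem, the least entropy under these two constraints equals $\sup_\be\big(-\log P(e^{\langle\be,S_n\rangle}1_E)\big)$. Moreover,
\[
P(e^{\langle\be,S_n\rangle}1_E)\ge e^{-h}Q(e^W1_E),\qquad W=\langle\be,S_n\rangle-\log\frac{dQ}{dP}+h.
\]
So it suffices to show that $Q(e^W1_E)\ge\frac12$. Note that $Q(W)=0$, and that $W$ is a sum of functions of single coordinates.

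Put $s=1$ if $Q(e^W)\le2$. Otherwise choose $s<1$ with $Q(e^{sW})=2$. The probability $Q^s$ proportional to $e^{sW}Q$ is a product $\bigotimes Q^s_j$, and
\[
\prod_j\sum\sqrt{Q_jQ^s_j}=Q(e^{sW/2})\,Q(e^{sW})^{-1/2}\ge2^{-1/2}.
\]
Hence the numbers $e_j^2=\sum(\sqrt{Q_j}-\sqrt{Q_j^s})^2$ satisfy $\sum e_j^2\le\log2<1$. Let $v_j$ and $v_j^s$ be the means of $|Y_j-m_j|^2$ under $Q_j$ and $Q^s_j$. Then $v^s_j\le2v_j+8e_j^2$, so $\sum v_j^s\le12$. By the Cauchy--Schwarz inequality,
\[
\sum_j|Q^s_j(Y_j-m_j)|\le\sum_je_j\sqrt{2(v_j+v_j^s)}\le6 .
\]
Kolmogorov's inequality now gives $Q^s(E)\ge1-12/49>3/4$. If $s=1$, then $Q(e^W1_E)=Q(e^W)Q^1(E)\ge3/4$. If $s<1$, the inequality $e^W\ge e^{sW}-1$ gives $Q(e^W1_E)\ge2\cdot\frac34-1=\frac12$.

\emph{Step 3.} In general, split the indices into at most $1+V$ consecutive groups, each of total variance at most $2$. Apply Step 2 to each group. Then apply Step 1 to the centered group sums under the new laws, with $\la=26$. We get a law $Q'$ carried by the required event, with $\cH(Q'|P)\le h+C_d(1+V)$. By Jensen's inequality, an event that carries $Q'$ has $P$-probability at least $e^{-\cH(Q'|P)}$.
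\end{proof}

The upper bound uses adaptive dyadic subdivision, in the manner of Birman and Solomyak \cite{BS}.

\begin{lemma}\label{cover}
Let $M_0=0,M_1,\dots,M_J$ be an adapted sequence in $\bbR^d$ with $|M_{j+1}-M_j|\le1$ and
\[
P\Big\{\max_{i\le j\le i'}|M_j-M_i|>1\,\Big|\,\mathcal F_i\Big\}\le e^{-4J/(i'-i)}\qquad(i<i').
\]
For each $h\ge1$, outside an event of probability at most $e^{1-h}$, the sequence lies in one of at most $e^{C_d\sqrt h}$ fixed sets of uniform diameter at most $C_d$.
\end{lemma}

\begin{proof}
Extend $M$ as a constant to $[0,2^p]$, where $J\le2^p<2J$. Call a dyadic interval bad if on it $M$ moves by more than $1$ from its initial value. Let $n_k$ count the bad intervals among the $2^k$ intervals of level $k$. Each of these is bad with conditional probability at most $e^{-2^{k+1}}$, so
\[
Ee^{2^kn_k}\le(1+e^{-2^k})^{2^k}\le e.
\]
Take $k_1$ with $\sqrt h\le2^{k_1}<2\sqrt h$. Convexity, with weights $2^{k_1-k-1}$, gives $E\exp(\frac12\sqrt h\sum_{k\ge k_1}n_k)\le e$. Also $\sum_{k<k_1}n_k\le2\sqrt h$. So, outside probability $e^{1-h}$, there are at most $4\sqrt h$ bad intervals.

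Starting from $[0,2^p]$, bisect bad intervals until none remain. Record the resulting tree, and the values of $M$ at the left ends of its leaves rounded to $\mathbb Z^d$. Consecutive recorded values differ by at most $C_d$. So there are at most $e^{C_d\sqrt h}$ records, and each determines $M$ up to $C_d$.
\end{proof}

\section{Properties of $S$-functionals}\label{s5}

The function $L$ jumps to infinity at the boundary of its domain, and this domain moves with $x$. Its sublevel sets
\[
K(x,q)=\{\al:L(x,\al)\le q^2\},\qquad q\ge0,
\]
behave much better. They are compact and convex, and $K(x,0)=\{\bar B(x)\}$. Let $d_H$ denote the Hausdorff distance.

\begin{lemma}\label{lip}
We have $|\al-\bar B(x)|^2\le CL(x,\al)$, and hence $H(x,\be)\le\langle\be,\bar B(x)\rangle+C|\be|^2$. For every small $\ve$,
\begin{equation}\label{haus}
d_H\big(K(x,q),K(x',q')\big)\le C\big(\kappa|x-x'|+|q-q'|+\sqrt\ve\big).
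\end{equation}
\end{lemma}

Taking $\ve=|x-x'|^2$, or letting $\ve\to0$ if $x=x'$, shows that $K$ is continuous. It also shows that $\bar B$ has modulus of continuity $Ct\sqrt{\log(1/t)}$. By Osgood's criterion, $\Psi^0_{0T}(x)=\{\bar Z_x\}$.

\begin{proof}
The sets are uniformly bounded, so we may assume that $x,x'$ lie in one patch. By \eqref{norm}, $\cI_x(\nu)$ is the mean entropy, relative to $g_x$, of the $\nu$-conditional law of the next symbol given the past. For functions $\psi$ of the past, the chain rule and Pinsker's inequality give
\begin{equation}\label{pinsk}
|\nu(\psi)-\nu(\cP_x^k\psi)|\le\|\psi\|_\infty\sqrt{2k\,\cI_x(\nu)}.
\end{equation}
Apply this with $k=1$ to $\cP_x^n\psi-\mu_x(\psi)$ and sum over $n$. With Sinai's lemma, we obtain for all H\"older $\psi$
\begin{equation}\label{transp}
|\nu(\psi)-\mu_x(\psi)|\le C\|\psi\|_H\sqrt{\cI_x(\nu)}.
\end{equation}
The choice $\psi=f_x-\bar B(x)r_x$ and \eqref{Lsym} prove the first assertion.

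Now let $\psi=\phi_x-\phi_{x'}$ and $\la=C\kappa|x-x'|+\sqrt\ve$. We claim that
\begin{equation}\label{psi}
|\nu(\psi)-\mu_x(\psi)|\le\la\sqrt{\cI_x(\nu)}+\la^2,
\end{equation}
and likewise with $\mu_{x'}$ and $\cI_{x'}$. In the smooth case this follows from \eqref{transp}. In general, approximate $\psi$ within $\ve/4$ by a function of $C\log(1/\ve)$ coordinates, without increasing its supremum norm, and shift it to a function of the past. For $k=C\log(1/\ve)$, with a larger $C$, its image under $\cP^k_x$ is within $\ve/2$ of its $\mu_x$-mean. Since $\|\psi\|_\infty\le C|x-x'|$, the claim follows from \eqref{pinsk}.

We have $\cI_{x'}(\nu)=\cI_x(\nu)+\nu(\psi)$. In particular, $e:=\mu_x(\psi)=\cI_{x'}(\mu_x)\ge0$ and $\mu_{x'}(\psi)\le0$. By \eqref{psi} at $x'$, we get $e\le\la\sqrt e+\la^2$, so $e\le3\la^2$. By \eqref{psi} at $x$, it follows that
\[
\sqrt{\cI_{x'}(\nu)}\le\sqrt{\cI_x(\nu)}+2\la .
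\]
Use the same $\nu$ in \eqref{Lsym} at $x$ and at $x'$. Since $\cI_x$ is bounded, every point of $K(x,q)$ is within $C|x-x'|$ of $K(x',q+C\la)$.

Finally, let $q'<q$ and $\al\in K(x,q)$. By convexity, $\bar B(x)+(q'/q)^2(\al-\bar B(x))$ lies in $K(x,q')$. By the first assertion, it is within $C(q-q')$ of $\al$. These two comparisons give \eqref{haus}.
\end{proof}

A \emph{$\del$-control} of a path $z$ is a pair of measurable functions $(\xi,\al)$ such that, for all $t$,
\[
|z_t-\xi_t|\le\del,\qquad\Big|z_t-z_0-\int_0^t\al_s\,ds\Big|\le\del .
\]
Its \emph{cost} is $\ve^{-1}\int L(\xi_t,\al_t)\,dt$. Choose $\del_0$ so that $\cX'$ contains the $2\del_0$-neighborhood of $\bar\cX$. The next lemma is a variant of Filippov's theorem \cite{Fi}.

\begin{lemma}\label{filip}
There is $A_2\ge1$ with the following property. Let a path $z:[0,T]\to\bar\cX$ have a $\del$-control of cost at most $h<\infty$, where $\del\ge\sqrt\ve$. Let $\la\ge0$ satisfy $A_2(\del+\la)\le\del_0$. Then there is a curve $\gam$ with
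\[
\gam_0=z_0,\qquad\sqrt{S_{0T}(\gam)}\le(\sqrt{\ve h}-\la)_+,\qquad\bfr(\gam,z)\le A_2(\del+\la).
\]
\end{lemma}

\begin{proof}
Put $q_t=\sqrt{L(\xi_t,\al_t)}$, and let $q'$ be the nonnegative multiple of $q$ with $\|q'\|_{L^2}=(\|q\|_{L^2}-\la)_+$. Then $\int_0^T|q-q'|\le\sqrt T\la$. Let $\gam_0=z_0$, and let $\dot\gam_t$ be the point of $K(\gam_t,q'_t)$ nearest to $\al_t$. The right side of this equation is bounded, measurable in $t$ and continuous in $\gam_t$. So Carath\'eodory's theorem provides a solution, and its action is at most $\|q'\|^2_{L^2}$. By \eqref{haus},
\[
|\dot\gam_t-\al_t|\le C\big(\kappa|\gam_t-\xi_t|+q_t-q'_t+\sqrt\ve\big).
\]
Gronwall's inequality gives the distance bound, which also keeps $\gam$ in $\cX'$ up to time $T$.
\end{proof}

\section{Large deviations: Proof of Theorem \ref{main}}\label{s6}

We first work in one patch, with the chain $P=P_D$. Let $x$ be the slow coordinate of a point of $D$. Put $J=\lceil\Delta\ell\rceil$ and $s_j=j\sqrt\ve$.

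Given $\xi_0,\dots,\xi_J\in U$, cut a word into blocks as follows. Let $n_0=0$, and let $n_{j+1}$ be the first $n$ with $r_{\xi_j}[w_{n_j}\dots w_n]\ge\ell$. Then $n_J\le N$. Put
\[
\Xi_j=f_{\xi_j}[w_{n_j}\dots w_{n_{j+1}}],\qquad\zeta_j=x+\ve\sum_{i<j}\Xi_i,\qquad\cT_R=\Big\{\max_{j\le J}|\zeta_j-\xi_j|\le R\sqrt\ve\Big\}.
\]
Let $P^\xi$ be the \emph{frozen chain}. It uses $g_{\xi_j}$ in block $j<J$, and the transitions of $P$ afterwards.

\begin{lemma}\label{compare}
Let $R\ge1$. On $\cT_R$ we have $\max_j|Z(s_j)-\xi_j|\le CR\sqrt\ve$. Conversely, the event $\{\max_j|Z(s_j)-\xi_j|\le R\sqrt\ve\}$ lies in $\cT_{CR}$. If $\cT_R$ is not empty, then
\[
\big|\sqrt{-\log P(\cT_R)}-\sqrt{-\log P^\xi(\cT_R)}\big|\le AR .
\]
\end{lemma}

\begin{proof}
Put $e_j=|X_{n_j}-\xi_j|$. Summing \eqref{block} over the blocks gives
\[
|X_{n_j}-\zeta_j|+|\ve t_{n_j}-s_j|\le C\sqrt\ve\Big(1+\sum_{i<j}e_i\Big).
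\]
Since $Z$ has bounded speed, $|X_{n_j}-Z(s_j)|$ obeys the same bound. Suppose that either $\zeta_j$ or $Z(s_j)$ stays within $R\sqrt\ve$ of $\xi_j$. Then the discrete Gronwall inequality gives $e_j\le CR\sqrt\ve$, and the first two assertions follow.

Consider the hybrid chain that uses $g_{\xi_j}$ at the steps of block $j<J$ where $|X(w_0\dots w_n)-\xi_j|\le CR\sqrt\ve$, and the transitions of $P$ at all other steps. For large $C$ it agrees with $P^\xi$ on $\cT_R$. By \eqref{glip}, Lemma \ref{renyi} applies to this chain and $P$, with $\la=AR\sqrt\ve$.
\end{proof}

For $\xi\in U$ and a past $\tau$, let $P^\tau_\xi$ be the law of the future under $g_\xi$. Let $\Xi$ be the sum of $f_\xi$ over the first block, which ends when the sum of $r_\xi$ reaches $\ell$. Fix one past $\tau_*$.

\begin{lemma}\label{oneblock}
The following hold uniformly in $\xi$ and $\tau$.

(i) $|\log P^\tau_\xi(e^{\langle\be,\Xi\rangle})-\ell H(\xi,\be)|\le C|\be|$ for all $\be\in\bbR^d$.

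(ii) $P^\tau_\xi$ is the law of a random finite word of mean length at most $C$, followed by an independent sequence with law $P_\xi^{\tau_*}$.
\end{lemma}

\begin{proof}
(i) The function $\psi=\langle\be,f_\xi\rangle-H(\xi,\be)r_\xi$ has $\|\psi\|_H\le C|\be|$. By Lemma \ref{code}(iii), $\phi_\xi+\psi$ has a representation \eqref{norm} with some $\tilde g$ and $\tilde\chi$. We have $\|\tilde\chi-\chi_\xi\|_\infty\le C|\be|$, by analyticity if $|\be|\le1$ and by \eqref{norm} otherwise. So $\langle\be,\Xi\rangle-\ell H(\xi,\be)$ differs by $O(|\be|)$ from the logarithm of the product of $\tilde g/g_\xi$ over the block. That product has mean one.

(ii) This is the usual coupling argument (cf.\ \cite{Yo}). If $\tau$ and $\tau'$ share their last $k\ge1$ symbols, then $\log(dP^\tau_\xi/dP^{\tau'}_\xi)$ oscillates by at most $C\theta^{k+n}$ on cylinders of length $n$. Call a probability $\varrho P^\tau_\xi$ regular if $\log\varrho$ oscillates by at most $\theta^n$ on such cylinders, for all $n\ge0$. Conditioning on an initial word preserves regularity.

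Take $k$ large, and let $k'$ be $k$ plus the mixing time of $\Sigma$. Under a regular law, the next $k'$ symbols end with the last $k$ symbols of $\tau_*$ with probability at least $c$. In that case the conditional law of the rest is $\varrho P^{\tau_*}_\xi$, with oscillations of $\log\varrho$ at most $\theta^n/10$. It is therefore the average of $P^{\tau_*}_\xi$ and the regular law $(2\varrho-1)P^{\tau_*}_\xi$. Toss a fair coin to choose between them, and stop if the first is chosen. In all other cases repeat. The number of rounds has geometric tails.
\end{proof}

\begin{proposition}\label{local}
(i) Let $\gam$ be a curve on $[0,\Delta]$ with $|\gam_0-x|\le R\sqrt\ve$, where $1\le R\le A$, and with $h=S_{0\Delta}(\gam)/\ve<\infty$. Then
\[
P\Big\{\sup_{s\le\Delta}|Z(s)-\gam_s|\le AR\sqrt\ve\Big\}\ge e^{-(\sqrt h+AR)^2}.
\]

(ii) There is $A$ such that the infimum $\cJ$ of the costs of $A\sqrt\ve$-controls of $Z|_{[0,\Delta]}$ satisfies
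\[
P\{\cJ\ge h\}\le e^{-(\sqrt h-A)_+^2}\qquad\text{for all }h\ge0.
\]
\end{proposition}

\begin{proof}
(i) Continue $\gam$ up to time $s_J$ by the averaged motion, and put $\xi_j=\gam(s_j)$. For $t\in[s_j,s_{j+1}]$, take the point of $K(\xi_j,\sqrt{L(\gam_t,\dot\gam_t)})$ nearest to $\dot\gam_t$. Let $\al_j$ be its average over $t$. By convexity and \eqref{haus},
\[
\ell\sum_jL(\xi_j,\al_j)\le h,\qquad|\sqrt\ve\,\al_j-(\xi_{j+1}-\xi_j)|\le A\ve .
\]

Realize $P^\xi$ by means of Lemma \ref{oneblock}(ii). First draw independent sequences $\om^{(j)}$ with laws $P^{\tau_*}_{\xi_j}$. Then, for each $j$ in turn, draw a prefix according to the past already built, append $\om^{(j)}$, and cut off block $j$. Let $P_j$ be the law of the first block of $\om^{(j)}$ itself, and let $\Xi^*_j$ be its sum. The difference $|\Xi_j-\Xi^*_j|$ is at most $C$ times one plus the length of the prefix. So, conditionally on all the $\om^{(j)}$,
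\begin{equation}\label{prefix}
\sum_j|\Xi_j-\Xi_j^*|\le C\ell\quad\text{with probability at least }\tfrac12 .
\end{equation}

By the minimax theorem and Lemma \ref{oneblock}(i), the least value of $\cH(Q_j|P_j)$ subject to $|Q_j(\Xi_j^*)-\ell\al_j|\le C$ is
\[
\sup_\be\big(\ell\langle\be,\al_j\rangle-C|\be|-\log P_j(e^{\langle\be,\Xi^*_j\rangle})\big)\le\ell L(\xi_j,\al_j).
\]
Let $Q_j$ be a minimizer. Lemmas \ref{oneblock}(i) and \ref{lip} show that $\exp(c|\Xi_j^*-\ell\bar B(\xi_j)|^2/\ell)$ has $P_j$-mean at most $C$. By the entropy inequality, the $Q_j$-variance of $\Xi^*_j$ is at most $C\ell(1+\cH(Q_j|P_j))$.

Apply Lemma \ref{conf} to $Y_j=\Xi^*_j/(C\ell)$. Since $L$ is bounded where it is finite, $h\le C\ell^2$, and so
\[
V\le C(J+h)/\ell\le C(1+\sqrt h).
\]
Together with \eqref{prefix}, this gives $P^\xi(\cT_{AR})\ge e^{-(\sqrt h+C)^2}$. Lemma \ref{compare} finishes the proof.

(ii) We first extract a martingale. Cut the word at the first $n$ with $\ve t(w_0\dots w_n)\ge s_j$, for $j\le J$. The pieces have at most $C\ell$ steps. In a given piece, let $\xi$ be the value of $X(w_0\dots w_n)$ at its beginning. The function $f_\xi-\bar B(\xi)r_\xi$ is cohomologous to a function $\psi$ of the past with $\mu_\xi(\psi)=0$. So $\hat\psi=\sum_{k\ge0}\cP^k_\xi\psi$ is bounded by $C$.

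Let $\tau_n$ be the successive pasts. Up to $O(1)$, the sum of $\psi$ over the piece equals the sum of $\hat\psi(\tau_{n+1})-\cP_\xi\hat\psi(\tau_n)$. By \eqref{glip}, these terms have conditional $P$-means $O(A\sqrt\ve)$. Subtracting the means and using \eqref{block}, we obtain
\begin{equation}\label{mart}
Z(s_{j+1})-Z(s_j)=\sqrt\ve\,\bar B(Z(s_j))+\ve(M_{j+1}-M_j)+O(A\ve).
\end{equation}
Here $M_j$ is a martingale with steps bounded by $C$, sampled at the cuts.

By Azuma's maximal inequality, Lemma \ref{cover} applies to $M_j/(C\ell)$ for a large $C$. Let $h\ge1$. By \eqref{mart}, by \eqref{haus} with $q=q'=0$, and by Gronwall's inequality, the words outside an event of probability $e^{1-h}$ fall into at most $e^{C\sqrt h}$ classes. Within a class, the values $Z(s_j)$ differ by at most $A\sqrt\ve$.

Fix a class and put $\xi_j=Z(s_j)$ for one of its words. By Lemma \ref{compare}, the class lies in $\cT_R$ for some $R$ of the form $e^{C\kappa}$. This event says that $(\Xi_j)_{j<J}$ belongs to a compact convex set $\mathcal K$. Successive conditioning and Lemma \ref{oneblock}(i) give
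\[
\log P^\xi\big(e^{\sum\langle\be_j,\Xi_j\rangle}\big)\le\sum_j\big(\ell H(\xi_j,\be_j)+C|\be_j|\big).
\]
Let $\mathcal K'$ be the compact convex set of $(\al_j)$ such that $|\ell\al_j-k_j|\le C$ for all $j$, for some $(k_j)\in\mathcal K$. Chebyshev's inequality and the minimax theorem yield
\begin{align*}
-\log P^\xi(\cT_R)&\ge\sup_{(\be_j)}\min_{\mathcal K'}\ \ell\sum_j\big(\langle\be_j,\al_j\rangle-H(\xi_j,\be_j)\big)\\
&=\min_{\mathcal K'}\ \ell\sum_jL(\xi_j,\al_j).
\end{align*}
Since $\ve J\le C\sqrt\ve$, the step functions formed from $(\xi_j)$ and a minimizer $(\al_j)$ are an $A\sqrt\ve$-control of every path in the class. Define $\cJ$ with this $A$.

If the class contains a word with $\cJ\ge h$, then $P^\xi(\cT_R)\le e^{-h}$. By Lemma \ref{compare}, $P(\cT_R)\le e^{-(\sqrt h-AR)_+^2}$. Therefore
\[
P\{\cJ\ge h\}\le e^{1-h}+e^{C\sqrt h-(\sqrt h-AR)^2_+}.
\]
Enlarging $A$, which can only decrease $\cJ$, gives (ii).
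\end{proof}

We now join $k_0$ intervals of length $\Delta$. An \emph{itinerary} is a sequence of $k_0$ stopped words $w^i$, in possibly different patches, joined by chains of bounded length. The $i$th word starts from the disc $D_i$ produced by the preceding part of the itinerary. The junctions shift the slow time and the slow coordinate by $O(\ve)$. By \eqref{vol}, the points of the first disc with a given itinerary have volume $\prod_iP_{D_i}[w^i]$, up to a factor $e^{\pm A}$.

\begin{proposition}\label{weak}
There is $A_1\ge1$ such that the following hold for $x\in\cX_T$. For every curve $\gam$ in $\cX'$ with $\gam_0=x$,
\begin{equation}\label{w1}
m\{y\in\cW:\bfr(Z^\ve_{x,y},\gam)<A_1\sqrt\ve\}\ge e^{-(\sqrt{S_{0T}(\gam)/\ve}+A_1)^2}.
\end{equation}
For every $h\ge0$,
\begin{equation}\label{w2}
m\{y\in\cW:Z^\ve_{x,y}\text{ has no $A_1\sqrt\ve$-control of cost}\le h\}\le e^{-(\sqrt h-A_1)_+^2}.
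\end{equation}
\end{proposition}

\begin{proof}
For \eqref{w1} assume that $S_{0T}(\gam)<\infty$. On the $i$th interval, use a patch whose center is within $\eta'/4$ of $\gam(i\Delta)$, and fix an initial symbol in it. Any symbol of the preceding patch can be joined to this one by a chain of bounded length. Indeed, the two attractors are close, so some old symbol has a link to the new one, and the old shift is transitive. Fix such chains.

Start from one of the discs with $0\le t\le\rho$ described at the end of Section \ref{s3}. On each interval, keep the stopped words of the event in Proposition \ref{local}(i). By induction, the points with the retained itineraries stay within $A\sqrt\ve$ of $\gam$. Their volumes add up to at least $e^{-A}\prod_ie^{-(\sqrt{h_i}+A)^2}$, where $\sum h_i=S_{0T}(\gam)/\ve$. By Lemma \ref{code}(ii), each point is counted at most $C$ times. Integration over the initial discs gives \eqref{w1}.

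For \eqref{w2}, Lemma \ref{code}(i) provides every $y\in\cW$ with an itinerary beginning at a time in $[T_3,T_3+T_2+1]$. When a word $w$ stops, choose by a fixed rule a patch whose center is within $\eta'/4$ of $X(w)$. The next word can be started between $T_1+1$ and $T_1+T_2+2$ units of time later. Both crossings have $|v|\ll\eta$, so the junction is a single link. Its time can be taken from a fixed finite set. There are thus boundedly many choices at each junction.

For a stopped word $w$, let $\cJ(w)$ be the least value of $\cJ$ on its extensions. If $\sum\cJ(w^i)<h$, concatenation gives an $A\sqrt\ve$-control of $Z^\ve_{x,y}$ of cost at most $h$. Otherwise there are integers $0\le h_i\le\min(h,\cJ(w^i))$ with $\sum h_i\ge h-k_0$. Fix these integers and sum over the words from the last to the first, using Proposition \ref{local}(ii). The total volume on an initial disc is at most
\[
e^A(h+1)^{k_0}\max_{(h_i)}\exp\Big(-\sum_i(\sqrt{h_i}-A)_+^2\Big).
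\]
After integration over the initial discs, this gives \eqref{w2} for $\sqrt h\ge A_1$ if $A_1$ is large. For smaller $h$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $e^{-A_1^2}\le m(\cW)/2$. Put $A=8A_1A_2$ and $\la=\del/(4A_2)$. Since $\del\ge A\sqrt\ve$,
\[
A_1\sqrt\ve\le\la/2,\qquad\del/A\le\la/2,\qquad A_2(A_1\sqrt\ve+\la)\le3\del/8 .
\]

Define $h$ by $\sqrt{\ve h}=\sqrt a+\la$. By Lemma \ref{filip}, a path with an $A_1\sqrt\ve$-control of cost at most $h$ is within $3\del/8$ of $\Psi^a_{0T}(x)$. So \eqref{w2} gives
\begin{equation}\label{fin}
m\{y\in\cW:\bfr(Z^\ve_{x,y},\Psi^a_{0T}(x))>3\del/8\}\le e^{-(\sqrt a+\la/2)^2/\ve}.
\end{equation}
This implies \eqref{upper}.

Now let $S_{0T}(\gam)<\infty$. The pair $(\gam,\dot\gam)$ is a control of $\gam$. So Lemma \ref{filip} yields a curve $\gam'$ within $3\del/8$ of $\gam$ with $\sqrt{S_{0T}(\gam')}\le(\sqrt{S_{0T}(\gam)}-\la)_+$. If $\sqrt{S_{0T}(\gam)}\ge\la$, apply \eqref{w1} to $\gam'$. It bounds the left side of \eqref{lower} from below by $\exp\{-(\sqrt{S_{0T}(\gam)}-\la/2)^2/\ve\}$. Otherwise $\gam'=\bar Z_x$, and \eqref{fin} with $a=0$ bounds it from below by $m(\cW)-e^{-A_1^2}\ge m(\cW)/2$. In both cases \eqref{lower} follows.
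\end{proof}

\section{Moderate deviations}\label{s7}

By Lemma \ref{frozen}(i) and interpolation, $\phi_x,f_x,r_x$ are continuous in $x$ in a H\"older norm. By Lemma \ref{code}(iii) and analyticity of the pressure, $\varsigma$ is continuous, and uniformly in $x$
\[
\hat H(\be):=H(x,\be)-\langle\be,\bar B(x)\rangle=\tfrac12|\varsigma(x)\be|^2+O(|\be|^3)\qquad(|\be|\le1).
\]

\begin{lemma}\label{ellips}
Under Assumption \ref{ass}, for all $q\ge0$,
\[
d_H\big(K(x,q)-\bar B(x),\ \{\varsigma(x)u:|u|\le\sqrt2\,q\}\big)\le Cq^{4/3}.
\]
\end{lemma}

\begin{proof}
Both sets lie in a ball of radius $Cq$ about zero, so we may take $0<q\le1$. Fix a unit vector $e$ and put $p=|\varsigma(x)e|$. The support functions of the two sets at $e$ are $\inf_{s>0}(\hat H(se)+q^2)/s$ and $\sqrt2\,qp$.

Let $s_*=q^{2/3}$. For $s\le s_*$, the expression under the infimum equals $sp^2/2+q^2/s+O(q^{4/3})$. This is at least $\sqrt2\,qp-Cq^{4/3}$. At $s=\min(s_*,\sqrt2\,q/p)$ it is at most $\sqrt2\,qp+Cq^{4/3}$. For $s>s_*$, convexity bounds the expression from below by
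\[
\hat H(s_*e)/s_*\ge s_*p^2/2-Cq^{4/3}\ge\sqrt2\,qp-(C+1)q^{4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mdp}]
In the smooth case $\bar B=\mu_x(f_x)/\mu_x(r_x)$ is $C^1$. Indeed, by Lemma \ref{frozen}(i) and (b), the functions $\mu_x(f_{x'})$ and $\mu_x(r_{x'})$ have continuous partial derivatives in $x$ and in $x'$. We claim that for each $a\ge0$,
\begin{equation}\label{conv}
\la^{-1}\big(\Psi^{a\la^2}_{0T}(x)-\bar Z_x\big)\to\hat\Psi^a\quad\text{in the Hausdorff distance as }\la\to0.
\end{equation}
Let $\gam\in\Psi^{a\la^2}_{0T}(x)$. Lemma \ref{ellips}, with $q_t^2=L(\gam_t,\dot\gam_t)$, and H\"older's inequality give
\begin{equation}\label{lin}
\dot\gam=\bar B(\gam)+\la\varsigma(\gam)u+e,\qquad\frac12\int_0^T|u|^2\le a,\qquad\int_0^T|e|\le C(a\la^2)^{2/3}.
\end{equation}
Conversely, given such a $u$, let $\gam_0=x$, and let $\dot\gam_t$ be the point of $K(\gam_t,\la|u_t|/\sqrt2)$ nearest to $\bar B(\gam_t)+\la\varsigma(\gam_t)u_t$. As in Lemma \ref{filip}, this defines a curve. It lies in $\Psi^{a\la^2}_{0T}(x)$ and satisfies \eqref{lin}.

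By Gronwall's inequality, \eqref{lin} implies $\gam-\bar Z_x=O(\la)$. A second application shows that $(\gam-\bar Z_x)/\la$ differs by $o(1)$, uniformly in $u$, from the solution of the linear equation defining $\hat S_{0T}$. This proves \eqref{conv}.

Now apply Theorem \ref{main} with radius $\del\la_\ve/2$, which is allowed for small $\ve$. For the upper bound use the level $a\la_\ve^2$. For the lower bound use a curve of action at most $\hat S_{0T}(v)\la^2_\ve$ within $o(\la_\ve)$ of $\bar Z_x+\la_\ve v$.
\end{proof}

\section{Sharpness of the bounds}\label{s8}

We prove Theorem \ref{sharp}. If $\del_\ve$ is admissible, then the $\del_\ve$-tube about any curve of action at most $\ve$ has measure at least $c/e$. So the number of such curves at pairwise distances at least $2\del_\ve$ is bounded independently of $\ve$.

(i) The set $\hat\Psi^1$ contains a nondegenerate segment. By \eqref{conv} with $\la=\sqrt\ve$, for each $n$ and all small $\ve$, the set $\Psi^\ve_{0T}(x)$ contains $n$ curves at pairwise distances at least $c\sqrt\ve/n$. Taking $n$ above the bound just found proves (i).

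(ii) Put $c_n=n^{-1/2}/\log n$ for $n\ge2$, and $c_1=0$. Then $\sum c_n^2<\infty$. By Banach's theorem on lacunary Fourier coefficients \cite[Chapter XII]{Zy}, there is a continuous function $g$ on $\bbR/\mathbb Z$, of mean zero, with
\[
\int g(y)\cos(2\pi2^ny)\,dy=-c_n\qquad(n\ge1).
\]
Let $\Theta$ be periodic with $\Theta''=g$, and let $k$ be a smooth even probability density with compact support. The function
\[
w(x,y)=\int\Theta(y-xz)k'(z)\,dz=x\int\Theta'(y-xz)k(z)\,dz
\]
is $C^2$ in $(x,y)$. For $x>0$ we have $\partial_yw=xg_x$, where $g_x$ is a mollification of $g$ satisfying
\[
\|g_x\|_\infty\le C,\qquad\|g_x'\|_\infty\le C/x,\qquad\int g_x\cos(2\pi2^ny)\,dy=-c_n+O(2^nx).
\]
Let $\varphi^s_x$ be the flow of $w(x,\cdot)$ on the circle. Put $E_0y=2y$ and $E_x=E_0\circ\varphi^1_x$. The maps $E_x$ are bounded in $C^2$ and are $O(x)$-close to $E_0$ in $C^1$.

Take the suspension, with roof one, of a smooth diffeomorphism having Smale's solenoid over $E_0$ as an attractor. Near the attractor, add to its vector field the term $\chi_1(t)w(x,y)\partial_y$. Here $t$ is the height, $y$ is the angle, and $\chi_1$ is a smooth probability density supported in $(\frac12,1)$. Near the attractor let $B=\chi_2(t)\psi(y)$, where $\psi(y)=\cos2\pi y$ and $\chi_2$ is such a density supported in $(0,\frac12)$.

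Assumption \ref{ass} holds on a small interval $\cX$ about $0$, and $0\in\cX_T$ for small $T$. The return map projects to $E_x$. Hence $\bar B(x)=\lim_n\int\psi\circ E_x^n\,dy$, $\bar B(0)=0$ and $\varsigma(0)^2=\frac12$.

Put $\psi_n=\psi\circ E^n_x\circ E_0$. Since $E_0$ preserves Lebesgue measure, telescoping and integration by parts give
\[
\bar B(x)=\sum_{n\ge0}\int(\psi_n\circ\varphi_x^1-\psi_n)\,dy=-x\sum_{n\ge0}\int_0^1\!\!\int g_x\cdot\psi_n\circ\varphi^s_x\,dy\,ds .
\]
If $2^nx\le1$, then $\psi_n\circ\varphi_x^s=\cos(2\pi2^{n+1}y)+O(2^nx)$. So the inner integral equals $-c_{n+1}+O(2^nx)$.

The remaining terms of the series add up to $O(1)$. To see this, write the inner integral as $\int\psi\,\mathcal L_x^nu\,dy$. Here $\mathcal L_x$ is the transfer operator of $E_x$, and $u$ is the image of the density $g_x$ under $E_0\circ\varphi_x^s$. It has mean zero, $\|u\|_\infty\le C$ and $\|u'\|_\infty\le C/x$. Bounded distortion gives $\|\mathcal L^n_xu\|_{C^1}\le C(2-Cx)^{-n}/x+C$. This is bounded at $n=\lceil\log_2(1/x)\rceil$. From then on, $\mathcal L^n_xu$ decays at a uniform exponential rate. Thus, for small $x>0$,
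\[
\bar B(x)=x\Big(\sum_{2^n\le1/x}c_n+O(1)\Big)\ge cx\,\frac{\sqrt{\log(1/x)}}{\log\log(1/x)} .
\]

Let $\gam_0=0$ and $\dot\gam=\bar B(\gam)+c\sqrt\ve$. By Lemma \ref{ellips}, $S_{0T}(\gam)\le\ve$ if $c$ is small. Put $\kappa'=\sqrt{\log(1/\ve)}/\log\log(1/\ve)$. While $\gam\le\ve^{1/4}$, we have $\dot\gam\ge c\kappa'\gam+c\sqrt\ve$. Hence $\gam_T\ge\sqrt\ve\,e^{c\kappa'}$, with a smaller $c$.

Resting at $0$ costs nothing, so every delayed copy of $\gam$ also lies in $\Psi^\ve_{0T}(0)$. Their endpoints fill $[0,\gam_T]$. The bound on the number of separated curves gives $\del_\ve\ge c\gam_T$, which proves (ii). \qed

\section{Averaging in difference equations}\label{s9}

We prove Theorem \ref{maps}. Sections \ref{s4}--\ref{s7} use the dynamics only through the constructions of Section \ref{s3}, and these simplify for \eqref{disc}.

The coding (a) comes from a Markov partition \cite{Bo2}. After passing to a power, the roof is a constant integer and the suspension is a finite tower. There is no direction $\Gamma^0$, so the sections are open subsets of $\bfM$. Link times are integers, and the transition maps are iterates of \eqref{disc}. They have the properties listed before Lemma \ref{frozen}, so that lemma holds with the same proof. In Lemma \ref{code} no time change occurs, and words are grouped by their exact starting and ending times. In the parametrization $y(t,u,s)$, integration over $t$ becomes a finite sum, and $t=0$ is used for the lower bound.

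For expanding maps, in addition, $\Gamma^s=0$ and $v_x(\om)$ depends only on $\om_0\om_1\dots$. The finite-to-one property in Lemma \ref{code}(iii) then refers to the one-sided shift. Its invariant measures correspond to those of the two-sided shift, with equal entropies. Every orbit can be coded from time zero, so only $t=0$ is needed in the parametrization, and invertibility is not used. \qed

\end{document}
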